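# Semi-local types of singularities of the Kowalevski gyrostat in a double field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Liouville foliation of the Kowalevski gyrostat in two constant fields is determined in a neighbourhood of a whole singular leaf. The result covers leaves of all ranks, for all values of the integrals outside three exceptional curves. Exactly twenty almost direct products of atoms occur, and the choice among them is governed by the roots of a cubic and a quartic polynomial.

## 1. Basic relations

The gyrostat of Kowalevski type in two constant fields [1, 2] is an integrable system with three degrees of freedom. Its equations are
$$
\dot{\mathbf M}=\mathbf M\times\boldsymbol\omega+\mathbf e_1\times\boldsymbol\alpha+\mathbf e_2\times\boldsymbol\beta,\qquad \dot{\boldsymbol\alpha}=\boldsymbol\alpha\times\boldsymbol\omega,\qquad \dot{\boldsymbol\beta}=\boldsymbol\beta\times\boldsymbol\omega,
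$$
where $\mathbf M=(2\omega_1,2\omega_2,\omega_3+\lambda)$. The phase space $\mathcal P^6$ is given by $|\boldsymbol\alpha|=a$, $|\boldsymbol\beta|=b$, $\boldsymbol\alpha\cdot\boldsymbol\beta=0$. We assume $a>b>0$ and $\lambda\ne0$. The commuting integrals are
$$
\begin{aligned}
H&=\omega_1^2+\omega_2^2+\tfrac12\omega_3^2-\alpha_1-\beta_2,\\
K&=(\omega_1^2-\omega_2^2+\alpha_1-\beta_2)^2+(2\omega_1\omega_2+\alpha_2+\beta_1)^2+2\lambda[(\omega_3-\lambda)(\omega_1^2+\omega_2^2)+2\omega_1\alpha_3+2\omega_2\beta_3],\\
G&=\tfrac14[(\mathbf M\cdot\boldsymbol\alpha)^2+(\mathbf M\cdot\boldsymbol\beta)^2]+\tfrac12(\omega_3-\lambda)\,\mathbf M\cdot(\boldsymbol\alpha\times\boldsymbol\beta)-b^2\alpha_1-a^2\beta_2 .
\end{aligned}
$$
The map $J=(H,K,G)$ is proper. A *leaf* is a connected component of a fibre of $J$, and its *rank* is the least rank of $dJ$ on it.

Kharlamov [3] found the critical set of $J$. Kharlamov, Ryabov, Savushkin and Smirnov [4] computed the types of the critical points. These types describe the foliation near a point, but not near the leaf through it. By Zung's theorem [5], a non-degenerate non-splitting leaf has a neighbourhood that is an almost direct product of atoms, and many products share one local type [6–8]. For $\lambda=0$, Kharlamov and Ryabov [9] found the atoms of rank 2 and the loop molecules of rank 1. The gyrostat in one field is treated in [10]. For two fields and $\lambda\neq0$ we know of no published semi-local classification.

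We use the Lax matrix of [2]. Let $I=\operatorname{diag}(1,1,1,-1,-1)$, $\hat{\mathbf M}v=\mathbf M\times v$, and let $\mathsf j$ be the rotation of $\mathbb R^2$ by $\pi/2$. Put
$$
L(z)=\begin{pmatrix}\hat{\mathbf M}&W\\ W^T&(\lambda-\omega_3)\mathsf j\end{pmatrix}\in so(I),\qquad W=(W_1,W_2)=\sqrt2\,\Big(z\mathbf e_1+\frac{\boldsymbol\alpha}z,\ z\mathbf e_2+\frac{\boldsymbol\beta}z\Big).
$$
This matrix satisfies $L(-z)=IL(z)I$ and is skew-Hermitian for imaginary $z$. Its kernel contains the Hodge dual of $L\wedge L$, which is, up to a constant,
$$
\mathbf n=\big(W_1\times W_2+(\lambda-\omega_3)\mathbf M,\ -\mathbf M\cdot W_2,\ \mathbf M\cdot W_1\big).
$$
Set $s=z^2$ and $\tilde h=h-\lambda^2/2$. Expansion gives $\frac12\operatorname{tr}L^2=2D/s$ and $\mathbf n^TI\mathbf n=Q/s^2$, where
$$
\begin{aligned}
D&=2s^2-(2h+\lambda^2)s+a^2+b^2,\\
Q&=4s^4-8\tilde hs^3+4(\tilde h^2+a^2+b^2-k)s^2-8gs+4a^2b^2 .
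\end{aligned}
$$
The polynomial $P=D^2-Q$ is a cubic with leading coefficient $-8\lambda^2$ and $P(0)=(a^2-b^2)^2$. The eigenvalues of $L$ are $0,\pm\mu_1,\pm\mu_2$, with
$$
\mu_{1,2}^2=(D\pm\sqrt P)/s .
$$
Over a non-empty fibre, $D$, $P$ and $Q$ are therefore non-negative for $s<0$.

The bifurcation surfaces of [3, 4] correspond to multiple roots of $P$ and $Q$. We call a value $(h,k,g)$ **nodal** if these roots are at most double and $D\ne0$ at each double root. This excludes only three curves: the two cuspidal edges and the curve of tangency of the surfaces, on which [4] locates the degenerate points.

A real double root $s_j$ of $Y\in\{P,Q\}$ is **hyperbolic** if $s_jD(s_j)Y''(s_j)>0$, and **elliptic** otherwise. Two non-real double roots of $Q$ form a **focal** pair. Hyperbolic roots are positive.

We need the following models of the atoms of [6]. Glue copies $\{|u_nv_n|<\delta\}\subset\mathbb R^2$, $n\in\mathbb Z$, by
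$$
v_{n+1}=1/u_n,\qquad u_{n+1}v_{n+1}=u_nv_n .
$$
The resulting chain $\hat B$ is fibred by $uv$. It carries the flow $(e^\theta u,e^{-\theta}v)$, the shift $\tau:n\mapsto n+1$, and the sign change $\varepsilon:(u,v)\mapsto(-u,-v)$. Complex $u,v$ give a chain $\hat F$. Then
$$
B=\hat B/\langle\tau\rangle,\qquad C_2=\hat B/\langle\tau^2\rangle,\qquad F=\hat F/\langle\tau\rangle,\qquad A^*=(B\times S^1)/\mathbb Z_2 .
$$
In $A^*$ the group is generated by $\varepsilon$ combined with a half-turn of $S^1$. In $(B\times C_2)/\mathbb Z_2$ the generator is $(\varepsilon,\tau)$. The atom $A$ is a disc fibred by circles.

A leaf of rank $r$ has **type** $X$ if a saturated neighbourhood of it is diffeomorphic to $X$ times an $r$-disc, with $J$ going over to the model fibration after a change of coordinates on the base.

Our aim is to find the type of every leaf over every nodal value. Theorem 1 gives the general rule, and Theorems 2–4 list the twenty resulting types.

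The use of the spectral curve for local types goes back to Izosimov [11], and its use for Liouville tori to Audin [12]. The factorisation in Section 3 is the standard dressing construction [13, 14]. The chains are the Tate degeneration and its real locus. The sign changes constructed below are close in spirit to Kudryavtseva's hidden toric symmetries [15].

## 2. Critical points and double roots

Let $S\subset SO(3)\times SO(2)$ be the circle of simultaneous rotations of the two planes $\langle\mathbf e_1,\mathbf e_2\rangle$, and let $\mathfrak s$ be its Lie algebra. We use the following result of [2]. Let $\xi=\varphi L+\psi L^3$, where $\varphi,\psi$ are Laurent polynomials in $s$, and let $\xi_-$ be its part with negative powers of $z$. Consider
$$
\dot L=[L,N],\qquad N=\xi_-+\eta, \tag{1}
$$
where $\eta\in\mathfrak s$ is the unique term that preserves $\boldsymbol\alpha\cdot\boldsymbol\beta=0$. The fields (1) are Hamiltonian fields of spectral invariants of $L$. At each point they span the same space as the fields of $H,K,G$.

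Fix a nodal value. Let $s_j=z_j^2$ be a double root and put $\zeta=z-z_j$. Exactly one pair $\pm\rho_j$ of eigenvalues of $\operatorname{ad}L(z)$ tends to zero at $z_j$. With suitable numbering and signs,
$$
\rho_j=\mu_1-\mu_2,\quad \rho_j^2\sim \frac P{sD}\quad\text{for a root of }P;\qquad\rho_j=\mu_2,\quad \rho_j^2\sim \frac Q{2sD}\quad\text{for a root of }Q .
$$
Thus $\rho_j$ has a simple zero. For $s_j>0$ it is real on the real axis exactly when the root is hyperbolic.

Near $z_j$, the matrix $L(z)$ is holomorphically conjugate into a subalgebra $\mathbb C\oplus sl_2$. Let $X(z)$ be its $sl_2$-component. The root is **active** at a point of the fibre if $X(z_j)=0$ there. Negative double roots are always active.

**Lemma 1.** *Over a nodal value, the corank of $dJ$ at a point $x$ equals the number $m$ of roots active at $x$. If $m>0$, the point is non-degenerate, and its elliptic, hyperbolic and focus blocks correspond to the active roots of the same kind.*

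This agrees with the types found in [4]. We give a proof because we need the link with $L$.

*Proof.* First, $L(z)$ is a regular element of $so(I)$ unless $z^2$ is an active root. If $L(z)$ is not nilpotent, this follows from the $sl_2$-reduction, since $X(z)=0$ forces a double root. A non-regular nilpotent satisfies $L^3=0$. Then $D=Q=Q'=0$ there, which is excluded.

Put $L^\natural=L^3-(D/s)L$ and $\xi=c_0L+(c_1+c_2s)L^\natural$. Suppose the field (1) vanishes at $x$. Then $N$ commutes with $L$, so $N=\varphi L+\psi L^\natural$ with $\varphi,\psi$ rational in $s$. The eigenvalues of $N$ are $0$ and $\pm\mu_i(\varphi+\psi(\mu_i^2-D/s))$.

Since $N$ is bounded at infinity, $\varphi$ and $\psi$ vanish there. Since $N-\xi$ is holomorphic at $0$, we have $\varphi=c_0+O(s)$ and $\psi=c_1+c_2s+O(s^2)$. Poles of $(\varphi,\psi)$ occur only at active roots. At such a root $\mu_1\mu_2\sqrt P$ has a simple zero, so the principal part lies in a fixed line. The principal parts determine $(c_0,c_1,c_2)$. Hence the corank is at most $m$.

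At an active root, diagonalise $L(z)$ holomorphically for the point $x$. For nearby points, let $p_j,q_j$ be the off-diagonal entries of $X$ at the zero of its diagonal entry. The critical value of $P$ or $Q$ near $s_j$ is a function of $(h,k,g)$. It equals a non-zero multiple of $p_jq_j$, up to terms of third order at $x$.

Let $E$ be one of the two off-diagonal root vectors at $z_j$. The variation
$$
\delta L=\Big[L,\ \frac E{z-z_j}-\frac{IEI}{z+z_j}+\eta\Big]
$$
is tangent to the complexified phase space and lies in $\ker dJ$. It changes the corresponding one of $p_j,q_j$ by $\pm\rho_j'(z_j)\neq0$ and leaves the other $2m-1$ functions unchanged.

So the forms $dp_j,dq_j$ are independent on $\ker dJ$. It follows that the $m$ critical values are independent functions of $(h,k,g)$, since a dependent combination would have zero Hessian on $\ker dJ$. Their differentials on $\mathcal P^6$ vanish at $x$, so the corank is $m$.

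The forms $dp_j,dq_j$ vanish along the orbit, and so they are coordinates on the transversal symplectic space. The Hessians $p_jq_j$ commute. This forces the brackets between different pairs to vanish, hence $\{p_j,q_j\}\ne0$. This is non-degeneracy. For $s_j>0$, the real Hessian is indefinite exactly when $\rho_j$ is real. For $s_j<0$ the block is $su(2)$ and the Hessian is definite. Conjugate roots give a focus block. ∎

By the local normal form, *a connected subset of the fibre on which the set of active roots is constant lies in one orbit* of the Hamiltonian $\mathbb R^3$-action.

## 3. Dressing transformations

Let $\Omega$ be a finite union of disjoint closed discs in $\operatorname{Re}z>0$, symmetric about the real axis. A *loop* $\gamma$ is a holomorphic map from a neighbourhood of $\partial\Omega$ to $SO(I,\mathbb C)$.

A loop is *admissible* at $x$ if $\gamma^{-1}L\gamma$ and $\gamma(z)^{-1}\overline{\gamma(\bar z)}$ extend holomorphically into $\Omega$. It is *spectral* if it is a polynomial in $L(z)$ with coefficients depending only on $z$ and $J$.

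**Lemma 2.** *For an admissible loop there is a unique $SO(I,\mathbb C)$-valued function $\Psi$, holomorphic on the Riemann sphere outside $\Omega\cup(-\Omega)$, with these properties:*

- *$\Psi$ is real on the real axis and $\Psi(-z)=I\Psi(z)I$;*
- *$\Psi(\infty)\in S$, and the lower block of $\Psi(0)$ is $\operatorname{diag}(1,\pm1)$;*
- *$\Xi=\Psi\gamma$ extends holomorphically into $\Omega$.*

*The matrix $\Psi L\Psi^{-1}$ is the Lax matrix of a point $\gamma\cdot x$ of the same fibre, which depends analytically on parameters. If $\gamma$ is spectral, then $\gamma\cdot(\gamma'\cdot x)=(\gamma\gamma')\cdot x$, and the map $x\mapsto\gamma\cdot x$ commutes with the flows of $H,K,G$.*

*Proof.* The bundle glued by $\gamma$ over the closed right half-plane is trivial. So there is $\Upsilon$, holomorphic there outside $\Omega$, with $\Upsilon\gamma$ holomorphic in $\Omega$. The Iwasawa decomposition [13, Ch. 8] on the imaginary axis gives $\Upsilon=\Upsilon_+\Psi$. Here $\Upsilon_+$ is holomorphic in the half-plane, $\Psi$ is unitary on the axis, and $\Psi(\infty)=1$. Extend $\Psi$ by reflection.

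Liouville's theorem gives uniqueness, and admissibility then gives reality. Reality and unitarity together give $\Psi(-z)=I\Psi(z)I$. Hence $\Psi(0)\in O(3)\times O(2)$, and one constant factor from $S$ achieves the normalisation. Dependence on parameters is analytic because $\Psi$ solves a Riemann–Hilbert problem with zero partial indices.

The matrix $L'=\Psi L\Psi^{-1}$ is holomorphic in $\pm\Omega$ and has the same leading term as $L$. Its residue consists of $\Psi_3\boldsymbol\alpha$ and $\pm\Psi_3\boldsymbol\beta$, where $\Psi_3$ is the upper block of $\Psi(0)$. The $\mathfrak s$-component of the constant term, which equals $2\lambda$, is unchanged, because $\mathfrak s$ commutes with the leading term. So $L'$ is the Lax matrix of a point of $\mathcal P^6$ with the same spectrum.

The composition rule follows by multiplying the two factors $\Psi$. Along (1), a spectral loop satisfies $\dot\gamma=[\gamma,N]$. Therefore $\dot L'=[L',N']$ with
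$$
N'=\Psi N\Psi^{-1}-\dot\Psi\Psi^{-1}=\Xi N\Xi^{-1}-\dot\Xi\Xi^{-1}.
$$
This matrix is holomorphic away from $0$, has the same polar part at $0$ as $\xi(L')$, and lies in $\mathfrak s$ at infinity. Thus $L'$ also satisfies (1). ∎

Outside $\Omega$ we put $\Xi=\Psi$. For a branch $\mu(z)$ of non-zero eigenvalues, let $\Theta_\mu(z)$ be the projector onto the $\mu$-eigenline minus the projector onto the $(-\mu)$-eigenline.

For a hyperbolic or focal root, take a small disc $\Delta_j$ about $z_j$, with $\operatorname{Re}z_j>0$. A focal pair is counted once, and loops on the conjugate disc are defined by conjugation. Put
$$
Z_j=\Theta_{\mu_1}-\Theta_{\mu_2}\quad\text{for a root of }P,\qquad Z_j=2\Theta_{\mu_2}\quad\text{for a root of }Q .
$$
On $\partial\Delta_j$ this matrix is defined at all points of all nearby fibres. Define
$$
\tau_j:\ x\mapsto\zeta^{-Z_j}\cdot x,\qquad \varepsilon_j:\ x\mapsto\exp(i\pi Z_j/2)\cdot x,
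$$
the latter for hyperbolic roots only. The second loop is admissible because $\exp(i\pi Z_j)$ is holomorphic in $\Delta_j$.

By Lemma 2, these maps are commuting analytic diffeomorphisms of a neighbourhood of the fibre. They preserve $J$ and commute with the flows. They define an action of
$$
\mathbb G=\prod_{\rm hyperbolic}(\mathbb Z\times\mathbb Z_2)\times\prod_{\rm focal}\mathbb Z .
$$

Let $E(z)$ be a holomorphic nowhere vanishing solution of $[L,E]=\pm\rho_jE$, real for a hyperbolic root. Then
$$
e^{-cE/\zeta}\,L\,e^{cE/\zeta}=L\pm c\,(\rho_j/\zeta)E. \tag{2}
$$
So $e^{cE/\zeta}$ is admissible, with $c$ real for a hyperbolic root and complex for a focal one.

If the root is inactive, $E(z_j)$ is proportional to the nilpotent $X(z_j)$. By (2), a suitable $c$ makes the root active without affecting the other roots. Hence **every leaf contains a point at which all hyperbolic and focal roots are active.**

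If the root is active at $x$, then $Z_j$ is holomorphic in $\Delta_j$ and belongs to an $sl_2$-triple $E_j^+,Z_j,E_j^-$ with $[L,E^\pm_j]=\pm\rho_jE^\pm_j$. Put $y_j^\pm(c)=\exp(cE_j^\pm/\zeta)\cdot x$. The identity
$$
\begin{pmatrix}1&c/\zeta\\0&1\end{pmatrix}=\begin{pmatrix}\zeta^{-1}&0\\0&\zeta\end{pmatrix}\begin{pmatrix}1&0\\1/(c\zeta)&1\end{pmatrix}\begin{pmatrix}\zeta&c\\-1/c&0\end{pmatrix}
$$
gives
$$
y_j^+(c)=\tau_j\,y_j^-(1/c). \tag{3}
$$

A **framing** at an active hyperbolic root is an orientation of the line $\mathbb RE_j^+(z_j)$. It selects the half-curve $y_j^+(c)$, $c>0$. We transport framings under dressing by $\operatorname{Ad}\Xi(z_j)$. For spectral loops this agrees with the action on the half-curves, because
$$
\Xi\, e^{cE/\zeta}=e^{c\,\Xi E\Xi^{-1}/\zeta}\,\Xi .
$$
In particular, $\varepsilon_j$ fixes $x$, reverses the $j$-th framing and preserves the others.

## 4. The neighbourhood of a leaf

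Choose a point $x$ of the leaf with a maximal set of active roots. All hyperbolic and focal roots are active at $x$. Let $e$ be the number of active elliptic roots.

Activity is a closed condition, so the orbit $O$ of $x$ is closed. It is a torus of some dimension $r$. The points of $O$ with all their framings form a finite covering of $O$. Fix one component, the *framed orbit*, and let $\Lambda\subset\mathbb G$ be its stabiliser.

Let $\mathcal C$ be the product of one chain $\hat B$ for each hyperbolic root and one chain $\hat F$ for each focal pair. The group $\mathbb G$ acts on $\mathcal C$ by shifts and sign changes.

**Lemma 3.** *Suppose that $\Lambda$ has finite index. If $\Lambda$ has no torsion, the leaf has type $A^e\times(\mathcal C/\Lambda)\times T^r$. If $\Lambda=\Lambda'\times\langle\varepsilon_j\rangle$ with $\Lambda'$ torsion-free, it has type*
$$
A^e\times\big((\mathcal C/\Lambda')\times S^1\big)/\mathbb Z_2\times T^{r-1},
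$$
*where $\mathbb Z_2$ acts by $\varepsilon_j$ and a half-turn.*

*Proof.* By the analytic normal form theorem for non-degenerate points [16], there are coordinates $f=(f_1,f_2,f_3)$ on the base, and coordinates near $x$, in which $f$ and its flows are standard. The blocks are $A$, real or complex crosses $\{|u_jv_j|<\delta\}$, and $r$ regular blocks $\mathbb R\times(-\delta,\delta)$. Let $V$ be their product.

Each point of $V$ is brought near the origin by a connected set of times. So the chart extends to an equivariant local diffeomorphism $\Phi:V\to\mathcal P^6$. Let $\hat V$ be $V$ with the crosses replaced by chains.

We use the following rigidity property. *An equivariant $f$-preserving analytic germ between two points of the central fibre of $\hat V$ is an element of $\mathbb G$ composed with a flow by a time $\theta(f)$.* To see this, use $\mathbb G$ and the flows to make the two points coincide. The pull-back of $u_j$ is an eigenfunction of the action with the same weights as $u_j$. Hence it is $u_j$ times a non-vanishing function of $f$. The other blocks are treated in the same way.

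By (2), the curves $y_j^\pm(c)$ leave $x$ in independent directions, and only the $j$-th root becomes inactive on them. So they run along the two axes of the $j$-th cross. After renaming coordinates and changing signs, we may assume that $y_j^+$ runs along the $u_j$-axis and $y_j^-$ along the $v_j$-axis. In the real case we take the positive half-axes for $c>0$.

Each of these half-curves lies in one orbit, so it lifts to $V$. Along $y^\pm_j(c)$, the transported framings at the other roots are continuous in $c$. By the composition rule, (3) respects them.

Now apply rigidity at $x$ and at $y_j^+(1)$. After correcting the maps $\varepsilon_j$ and $\tau_j$ by flows, we obtain
$$
\Phi\varepsilon_j=\varepsilon_j\Phi,\qquad\Phi\tau_j=\tau_j\Phi,
$$
the second on $v_j>0$ (on $v_j\ne0$ for a focal block). The first identity extends the second to $v_j<0$. Therefore $\Phi$ extends to a $\mathbb G$-equivariant local diffeomorphism $\hat\Phi:\hat V\to\mathcal P^6$.

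Let $\Gamma$ be the abelian group of those compositions of elements of $\mathbb G$ with flows that preserve $\hat\Phi$. By rigidity and analyticity, two points of the central fibre have the same image exactly when they are $\Gamma$-equivalent. The image of $\Gamma$ in $\mathbb G$ is $\Lambda$. The elements without shifts form a subgroup $\Gamma_0$, isomorphic to the period lattice of $O$. Thus $\Gamma=\Gamma_0\oplus\Gamma_1$ is free abelian, and the flow times $\theta_\gamma(f)$ can be chosen additive in $\gamma\in\Gamma$.

The cells $\{|u_n|,|v_n|\le1\}$ cover a chain. The shift moves them by one, while a flow by time $\theta$ moves a point across at most $1+|\theta|/|\ln\delta|$ cells. Hence, for small $\delta$, the group $\Gamma$ acts properly and freely, and $f$ is proper on the quotient. The map $\hat V/\Gamma\to\mathcal P^6$ is injective on the compact central fibre, whose image is open and closed in the fibre of $J$. So it identifies $\hat V/\Gamma$, for small $\delta$, with a saturated neighbourhood of the leaf.

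It remains to straighten the flow times. Deform $\theta_\gamma(f)$ linearly, with parameter $t\in[0,1]$, to a constant $\theta^0_\gamma$. Take $\theta^0=0$ on $\Gamma_1$, and on $\Gamma_0$ take the regular components of $\theta_\gamma(0)$. The same estimate shows that all the intermediate actions are proper and free, with $f$ proper on the quotients.

On $\hat V\times[0,1]$, the group changes $\partial_t$ only by combinations of the generators of the flows. A partition of unity therefore gives a field on the quotient that projects to $\partial_t$ and preserves $f$. Its flow identifies the quotients at $t=0$ and $t=1$. The latter is the stated model, where in the second case we choose $\Gamma_1$ over $\Lambda'$. ∎

We now compute $\Lambda$. If $Q$ has two double roots, then $Q=4R^2$ and $P=P_1P_2$, where
$$
R=s^2-\tilde hs\pm ab,\qquad P_1=D+2R=4s^2-4hs+(a\pm b)^2,\qquad P_2=D-2R=(a\mp b)^2-2\lambda^2s. \tag{4}
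$$
Three configurations of roots are special.

**(I)** The cubic $P$ has real roots $\sigma_1<\sigma_2<\sigma_3$, we have $Q\ge0$ on $[\sigma_2,\sigma_3]$, and a hyperbolic root $s_Q$ of $Q$ lies in this interval.

**(II)** The cubic $P$ has a hyperbolic root $s_P$ with $D(s_P)>0$, and $Q$ takes a negative value on $(s_P,\infty)$.

**(III)** The cubic $P$ has a hyperbolic root $s_P$ with $D(s_P)>0$, we have $Q\ge0$ on $(s_P,\infty)$, and $Q$ has a root $s_Q>s_P$.

These cases are mutually exclusive. In (II) and (III) the simple root $\sigma$ of $P$ exceeds $s_P$.

The root $s_Q$ in (I) or (III) is unique. Indeed, suppose that (4) holds. In (I) we have $P_2>0$ to the left of $s_Q$, so $\sigma_1,\sigma_2$ are the roots of $P_1$ and $R(\sigma_1)<0$. In (III) we have $P_1(s_P)=0<P_2(s_P)$, so $R(s_P)<0$. In both cases the other root of $R$ lies further to the left.

An **arc** is a real branch $(z,\mu)$ of the spectral curve with $z>0$, other than $\mu\equiv0$. It continues analytically through double roots and turns back at simple roots of $P$. It ends if $z\to0$, or if $\mu\to0$ at a simple root of $Q$. Any double root at which its eigenvalue meets another eigenvalue is hyperbolic, and therefore active on $O$.

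**Lemma 4.** *The group $\Lambda$ contains:*

(a) *$\tau_j$ for a focal pair, for a hyperbolic root of $Q$, and for a hyperbolic root of $P$ with $D<0$;*

(b) *$\tau_P^2$ for a hyperbolic root of $P$ with $D>0$;*

(c) *for such a root, $\tau_P\varepsilon_Q$ in case* (III), *and $\tau_P$ if neither* (II) *nor* (III) *holds;*

(d) *$\varepsilon_Q$ in case* (I).

*Proof.* A continuous family of admissible loops commuting with $L$ moves $x$ inside one orbit and moves the framings continuously. We use products of factors $(z-z_0)^{\pm\Theta_\mu}$ with moving centres $z_0$.

When a centre leaves or enters $\Delta_j$, we split or merge the discs. At $x$ this does not change $\Psi$. It multiplies the transported vector $E_j^+$ by $(z_j-z_0)^{\pm\nu}$, where $[\Theta_\mu,E_j^+]=\nu E_j^+$. So a real centre reverses the framing exactly when it passes through the right side of $\Delta_j$ and $\nu$ is odd. A conjugate pair of factors never reverses it.

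*A conjugate pair of factors preserves the framed orbit.* To prove this, move $z_0$ through the upper right quadrant to the imaginary axis, avoiding the roots of $P$ and $Q$. The eigenvalues of $\operatorname{ad}\Theta_\mu$ are $0,\pm1$. Hence the elementary factor depends only on an isotropic eigenline at $z_0$, and its unitary part is
$$
\big((z-z_0)/(z+\bar z_0)\big)^{\hat\Theta},
$$
with $\hat\Theta$ Hermitian of norm one. Before normalisation, $\Psi$ is the product of two such matrices. It tends to $1$ as $\operatorname{Re}z_0\to0$, uniformly on the extended real axis and near $0$ and $\infty$. The framed point therefore tends to the original framed point $x$.

(a), (b). For a focal pair, the loop is the square of a conjugate pair. In the other cases of (a) we have $Z_j=\Theta+\bar\Theta$, where $\Theta=\Theta_{\mu_2}$ is real for a root of $Q$, and $\Theta=\Theta_{\mu_1}$ for a root of $P$. Deform $\zeta^{-Z_j}$ into $(\zeta-it)^{-\Theta}(\zeta+it)^{-\bar\Theta}$, which is a conjugate pair. The same deformation applies to $\zeta^{\pm2\Theta_\mu}$ for any real $\mu$. This gives (b).

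For (c) and (d) we move one factor along an arc. On the intervals concerned, $D^2=P+Q>0$. This also holds at their simple endpoints, since otherwise $Q$ would be negative nearby. So $D>0$ there and all eigenvalues are real.

Near a turning point, $\mu$ is a local coordinate on the curve. There we replace $(z-z_0)^{\Theta_\mu}$ by
$$
(\mu_0-L)(\mu_0+L)^{-1},\qquad \mu_0=\mu(z_0),
$$
on a fixed small circle. This loop defines the same $\Psi$ and is continuous in $\mu_0$ through the turning point.

(c) Start from $\zeta^{-\Theta_{\mu_1}}\zeta^{\Theta_{\mu_2}}$, with $\mu_1>\mu_2>0$ just to the right of $z_P$. Move the second factor to $\sqrt\sigma$ and back to $z_P$. It returns on the branch $\pm\mu_1$. The final loop is $1$ or $\zeta^{-2\Theta_{\mu_1}}$, and both preserve the framed orbit.

The $P$-framing is reversed twice, on departure and on return. If there is a root $s_Q>s_P$, the factor passes over it once with $\nu=\pm1$ and once with $\nu=0$. Thus the $Q$-framing is reversed once. This proves (c).

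(d) Start from $\zeta^{-\Theta_{\mu_2}}\zeta^{-\Theta_{\mu_2}}$ at $z_Q$. Move one factor to the right as far as $\sqrt{\sigma_3}$, then back along $\pm\mu_1$ to $\sqrt{\sigma_2}$, and then to $z_Q$ from the left. Its eigenvalue keeps its sign along the way, whereas $\mu_2$ changes sign at $z_Q$. So it returns on the branch $-\mu_2$, and the final loop is $1$.

The $Q$-framing is reversed only on departure. Hence $\tau_Q\varepsilon_Q\in\Lambda$, and (a) gives (d). ∎

**Lemma 5.** *The elements listed in Lemma 4 generate $\Lambda$.*

*Proof.* It suffices to show two things. First, every hyperbolic root other than $s_Q$ in (I) has a continuous framing along $O$. This rules out any further sign changes in $\Lambda$. Second, in case (II), odd powers of $\tau_P$ do not preserve $O$.

For a root of $P$, the vector $E^+$ is the bivector of a totally isotropic real plane in $\mathbb R^{3,2}$. Such a plane projects isomorphically onto $\mathbb R^2$. So the $so(2)$-block of $E^+$ is non-zero, and its sign gives a continuous framing.

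For a root of $Q$ we have $E^+=w\wedge(\mathbf n/\zeta)$, where $w$ is a $\mu_2$-eigenvector. The vector $\mathbf n/\zeta$ is holomorphic and non-isotropic at $z_Q$. It therefore suffices to orient $w$.

Follow the arc through $(z_Q,0)$. It stays in the region $P\geq0$, where $z$ is bounded. If it has no end, it turns at $\sigma_2$ and $\sigma_3$, and both values of $\mu^2$ are non-negative between them. This is case (I). Otherwise the arc has an end, and there the eigenline has a canonical generator:

- at a simple root of $Q$, the vector $\mathbf n$, which is non-zero because $L$ is regular;
- at $z=0$, one of the eigenvectors $(\boldsymbol\alpha/a,\pm\mathbf e_1)$ and $(\boldsymbol\beta/b,\pm\mathbf e_2)$ of the residue of $L$.

The eigenline depends continuously on the point of the arc and the point of $O$. This is clear at simple eigenvalues. It follows from regularity at simple roots and from holomorphic diagonalisation at active roots. Transporting the canonical generator along the arc orients $w$.

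In case (II), take the arc through $z_P$ that follows the smaller value of $\mu^2$ to the right of $z_P$. Since $Q$ becomes negative before $\sigma$, the arc ends on the right at a simple root of $Q$, without turning. To the left it follows the larger value of $\mu^2$. It ends there at a simple root of $Q$, or at $z=0$ with generator $(\boldsymbol\alpha/a,\pm\mathbf e_1)$. So it passes over $z_P$ exactly once.

Transport the canonical generator from one end to the other and compare it with the canonical generator there. This defines a sign $\chi$, which is constant on the orbit.

The matrix $\Psi$ of $\tau_P$ takes these canonical generators to canonical generators, by its normalisation and because $\det\Psi=1$. Near $z_P$, however, it takes a continuous eigenvector $w$ to $\Xi\zeta^{Z_P}w=\zeta^{\pm1}\Xi w$, which changes sign at $z_P$. Thus $\chi\circ\tau_P=-\chi$. The other generators of $\mathbb G$ preserve $O$, and the claim follows. ∎

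Lemmas 3–5 give the general rule.

**Theorem 1.** *Every leaf over a nodal value has the type of a product of the following factors with a torus:*

- *one $A$ for each elliptic root active on the leaf;*
- *one $B$ for each hyperbolic root;*
- *one $F$ for a focal pair.*

*There are exactly three exceptions:*

- *in case* (I), *the factor $B$ of $s_Q$ and one circle of the torus are replaced by $A^*$;*
- *in case* (II), *the factor $B$ of $s_P$ is replaced by $C_2$;*
- *in case* (III), *the factors $B\times B$ of $s_Q$ and $s_P$ are replaced by $(B\times C_2)/\mathbb Z_2$.*

In particular, all leaves of one fibre have the same hyperbolic and focus factors.

## 5. Leaves of rank 2

On a leaf of rank 2 exactly one root is active, so Theorem 1 reads as follows.

**Theorem 2.** *A leaf of rank 2 over a nodal value has type $A\times T^2$ if the active root is elliptic. If it is hyperbolic, the type is $A^*\times S^1$ in case* (I), *$C_2\times T^2$ in case* (II), *and $B\times T^2$ otherwise.*

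## 6. Leaves of rank 1

The pendulum families $\mathcal M_\pm$ are given by $\boldsymbol\alpha\times\boldsymbol\beta=\pm ab\,\mathbf e_3$ and $\omega_1=\omega_2=0$. On them $k=(a\mp b)^2$ and $g=\pm ab\tilde h$, so (4) holds. As in [4], put
$$
q_\pm=\frac{(a\mp b)^2}{a\pm b},\qquad q_{1,2}=2(\sqrt a\mp\sqrt b)^2,\qquad h_\pm=\frac{(a\mp b)^4+(a\pm b)^2\lambda^4}{2(a\mp b)^2\lambda^2}.
$$

**Theorem 3.** *A leaf of rank 1 over a nodal value has one of nine types:*

| Local type | Type of the leaf |
|---|---|
| centre–centre | $A\times A\times S^1$ |
| centre–saddle | $A\times A^*$ in case (I); $A\times C_2\times S^1$ in case (II); otherwise $A\times B\times S^1$ |
| saddle–saddle | $B\times A^*$ in case (I); $B\times C_2\times S^1$ in case (II); $(B\times C_2)/\mathbb Z_2\times S^1$ in case (III); otherwise $B\times B\times S^1$ |
| focus–focus | $F\times S^1$ |

*On $\mathcal M_\pm$, the factor $A^*$ occurs exactly when $\lambda^2<q_\pm$ and $a\pm b<h<h_\pm$. The type is then $B\times A^*$ for $\mathcal M_+$ and $A\times A^*$ for $\mathcal M_-$.*

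*Proof.* The table follows from Theorem 1. Under (4), case (I) requires $P_1$ to have two positive roots, both smaller than the root $s_*$ of $P_2$.

Conversely, suppose that this holds. Then $R=(P_1-P_2)/4$ is negative at both roots of $P_1$ and positive at $s_*$. So the larger root of $R$ lies in $(\sigma_2,\sigma_3)$, and $D=P_2>0$ there. This is case (I).

The condition on $P_1$ means that $h>a\pm b$, $s_*>(a\pm b)/2$ and $P_1(s_*)>0$. These are the stated inequalities. The smaller root of $R$ has the sign of $\pm ab$, so it is hyperbolic for $\mathcal M_+$ and elliptic for $\mathcal M_-$. ∎

The focus–focus leaves of rank 1 thus contain exactly one critical circle. By the standard formula [6], the monodromy around them is
$$
\begin{pmatrix}1&1\\0&1\end{pmatrix}\oplus1 .
$$
Such leaves occur on $\mathcal M_+$ for $|\tilde h|<2\sqrt{ab}$, $h\ne a+b$. Hence global action variables on the regular part of the system exist for no $\lambda\ne0$.

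## 7. Leaves of rank 0

The points of rank 0 are the four equilibria $c_1,\dots,c_4$ [3, 4]. Their energies are $-a-b$, $b-a$, $a-b$ and $a+b$. The points $c_1,c_4$ lie in $\mathcal M_+$, and $c_2,c_3$ lie in $\mathcal M_-$.

**Theorem 4.** *The leaves through the equilibria have the following types.*

| Point | Range of $\lambda^2$ | Type of the leaf |
|---|---|---|
| $c_1$ | all | $A\times A\times A$ |
| $c_2$ | all | $A\times A\times B$ |
| $c_3$ | $(0,q_-)$ | $A\times(B\times C_2)/\mathbb Z_2$ |
| $c_3$ | $(q_-,\infty)$ | $A\times B\times B$ |
| $c_4$ | $(0,q_+)$ | $B\times(B\times C_2)/\mathbb Z_2$ |
| $c_4$ | $(q_+,q_1)$ | $B\times B\times B$ |
| $c_4$ | $(q_1,q_2)$ | $B\times F$ |
| $c_4$ | $(q_2,\infty)$ | $A\times A\times B$ |

*These seven types and the thirteen types of Theorems 2 and 3 are pairwise different, and all twenty occur.*

*Proof.* At an equilibrium, (4) holds with $P_1=(2s-h)^2$. So $s_P=h/2$ and
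$$
2D(s_P)=-4R(s_P)=P_2(s_P)=(a\mp b)^2-\lambda^2h .
$$
The value is nodal unless this number vanishes or $\tilde h^2=\pm4ab$. This excludes only $\lambda^2=q_-$ for $c_3$, and $\lambda^2=q_+,q_1,q_2$ for $c_4$.

We have $P''(s_P)=8P_2(s_P)$, and $D=P_1>0$ at the real roots of $R$. So a real double root is hyperbolic exactly when it is positive.

On $\mathcal M_-$ the roots of $R$ have opposite signs. For $c_1$ both are negative. For $c_4$ they are positive if $\lambda^2<q_1$, non-real if $q_1<\lambda^2<q_2$, and negative if $\lambda^2>q_2$.

Cases (I) and (II) cannot occur here. Case (III) holds exactly when $h>0$ and $\lambda^2<q_\pm$. Since $q_+<q_1$, Theorem 1 gives the table.

To realise the other types, recall from the proof of Lemma 1 that near an equilibrium the double roots can be split independently. A hyperbolic root can be split into either a real or a complex pair, and the fibre stays non-empty. For $c_4$ with $\lambda^2<q_+$, the roots of $R$ satisfy $s_1<s_P<s_2<\sigma$. Then:

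- splitting $s_1$ gives $(B\times C_2)/\mathbb Z_2\times S^1$;
- splitting $s_P$ into a real pair gives $B\times A^*$;
- splitting $s_P$ into a complex pair gives $B\times B\times S^1$;
- splitting $s_2$ into a real pair gives $B\times C_2\times S^1$.

The last three operations at $c_3$, with $\lambda^2<q_-$, give the three centre–saddle types. The type $A\times A\times S^1$ occurs near $c_1$, and $F\times S^1$ occurs near $B\times F$. One further splitting gives the four types of rank 2.

Finally, the twenty types are distinguished by the local type, the number of orbits of least dimension in the leaf, the orientability of their separatrices, and the presence of nearby leaves of type $C_2\times T^2$. ∎

## Conclusion

Over every nodal value, the roots of $P$ and $Q$, together with the set of active elliptic roots, determine the Liouville foliation near each leaf up to a smooth equivalence. This extends the local classification of [4] to whole leaves of all ranks.

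The extension detects changes that local types do not. At $\lambda^2=q_\pm$ the local types of the two upper equilibria stay the same [4], while the factor $(B\times C_2)/\mathbb Z_2$ of their leaves turns into $B\times B$. Leaves over the three exceptional curves, and the limiting cases $\lambda=0$, $a=b$ and $b=0$, are not covered here.

## References

1. O. I. Bogoyavlensky, Comm. Math. Phys. 95 (1984); H. M. Yehia, Mech. Res. Comm. 13 (1986).
2. A. G. Reyman, M. A. Semenov-Tian-Shansky, Lett. Math. Phys. 14 (1987); A. I. Bobenko, A. G. Reyman, M. A. Semenov-Tian-Shansky, *The Kowalewski top 99 years later*, Comm. Math. Phys. 122 (1989).
3. M. P. Kharlamov, *Bifurcation diagrams and critical subsystems of the Kowalevski gyrostat in two constant fields*, arXiv:0803.0371.
4. M. P. Kharlamov, P. E. Ryabov, A. Yu. Savushkin, G. E. Smirnov, *Types of critical points of the Kowalevski gyrostat in double field*, Mekh. Tverd. Tela 41 (2011), arXiv:1212.3890.
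5. Nguyen Tien Zung, *Symplectic topology of integrable Hamiltonian systems, I*, Compositio Math. 101 (1996).
6. A. V. Bolsinov, A. T. Fomenko, *Integrable Hamiltonian Systems: Geometry, Topology, Classification*, Chapman & Hall/CRC, 2004.
7. A. A. Oshemkov, *Classification of hyperbolic singularities of rank zero of integrable Hamiltonian systems*, Sb. Math. 201 (2010).
8. I. K. Kozlov, A. A. Oshemkov, *Classification of saddle-focus singularities*, Chebyshevskii Sb. 21 (2020).
9. M. P. Kharlamov, P. E. Ryabov, *Topological atlas of the Kovalevskaya top in a double field*, arXiv:1412.1754.
10. M. P. Kharlamov, P. E. Ryabov, I. I. Kharlamova, A. Yu. Savushkin, E. G. Shvedov, *Topological atlas of the Kowalevski–Yehia gyrostat*, arXiv:1411.6248.
11. A. Izosimov, *Singularities of integrable systems and algebraic curves*, arXiv:1509.08996.
12. M. Audin, *Spinning Tops*, Cambridge Univ. Press, 1996.
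13. A. Pressley, G. Segal, *Loop Groups*, Oxford Univ. Press, 1986.
14. I. McIntosh, Nonlinearity 7 (1994); F. Burstall, F. Pedit, *Dressing orbits of harmonic maps*, Duke Math. J. 80 (1995).
15. E. A. Kudryavtseva, *Hidden toric symmetry and structural stability of singularities in integrable systems*, Eur. J. Math. 8 (2022).
16. J. Vey, Amer. J. Math. 100 (1978); E. Miranda, Nguyen Tien Zung, Ann. Sci. École Norm. Sup. 37 (2004).
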